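\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[authoryear,round]{natbib}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theo]{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\dk}{d_{\mathrm K}}
\newcommand{\ind}{\mathbf 1}

\title{A short proof of refined Berry--Esseen bounds\\ under local dependence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the Berry--Esseen bounds of Cai, Shao and Zhang for
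standardized and self-normalized sums of locally dependent random variables.
Jensen's inequality dominates the remainder in Stein's method by a kernel whose
terms each involve one summand, and a variance estimate for this kernel replaces
the randomized concentration inequalities of the original proof. No induction is
used. The bounds come with explicit constants, and two parameters of the original
statements drop out. An application to dependency graphs is included.
\end{abstract}

\section{Introduction}

Normal approximation under local dependence goes back to the central limit theorem
of \citet{HR} for $m$-dependent sequences. This paper concerns the rate of
convergence when independence is assumed only for single variables and for
neighboring pairs. Let $X_1,\dots,X_n$ be centered random variables and write
$[n]=\{1,\dots,n\}$. The assumptions, in the form given by \citet{Fang19}, are these.
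\begin{itemize}
\item[(LD1)] Each $i\in[n]$ has a neighborhood $A_i\subset[n]$ for which $X_i$ and
$(X_k)_{k\notin A_i}$ are independent.
\item[(LD2)] Each pair $(i,j)$ with $j\in A_i$ has a neighborhood $A_{ij}\supset A_i$
for which $(X_i,X_j)$ and $(X_k)_{k\notin A_{ij}}$ are independent.
\end{itemize}

Under such conditions Stein's method readily gives Wasserstein bounds; see
\citet{BKR}. The Kolmogorov distance is harder. \citet{CS} treated it under the
stronger hypothesis that the whole vector $(X_j)_{j\in A_i}$ has a dependence
neighborhood, and \citet{Zhang} studied self-normalized sums in that setting. For
decomposable variables, \citet{Fang16} considered bounded summands and \citet{ER}
used characteristic functions. \citet{CSZ} obtained bounds for both standardized and
self-normalized sums from (LD1), (LD2) and fourth moments alone. Their proof rests on
two randomized concentration inequalities, each derived by a recursion over weights,
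deleted index sets and random intervals.

For dependency graphs, \citet{Janisch} has since proved a bound for the standardized
sum that needs only truncated third moments. He combines a deterministic inequality
for adjacent pairs with induction on the number of summands. For that sum and that
structure his result is stronger than ours, apart from the constant. It does not cover
(LD1) and (LD2) in general (see Remark~\ref{rem:graph}), or self-normalized sums.

We do two things. First, we reprove both main theorems of \citet{CSZ}. The only
nonelementary fact we quote is the classical bound on the solution of the Stein equation
and its derivative. Second, we sharpen both theorems: the parameters $\tau$ and
$\lambda$ recalled in Section~\ref{sec:main} are not needed, and the constants are
explicit.

The proof is based on one observation. Put $Y_i=\sum_{j\in A_i}X_j$. The remainder in
Stein's method is at most $\sum_i|X_i|\Psi(|Y_i|)$, where $\Psi$ is the integral of a
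random modulus of continuity. Conditions (LD1) and (LD2) give no direct control of
covariances between nonlinear functions of the $Y_i$. However, $\Psi$ is convex. If
$\kappa$ bounds the neighborhood sizes, Jensen's inequality therefore replaces $|Y_i|$ by
$\kappa|X_i|$ in this sum, at the cost of a factor $2$. After that, only covariances
between functions of single summands occur.

The surrounding argument is borrowed. Splitting a Stein kernel into its mean and its
fluctuation is due to \citet{CS}. Estimating interval probabilities by the unknown
Kolmogorov distance is the recursive method of \citet{Raic} and \citet{CR}. We follow
the version in \citet[Theorem~2.1]{CRX}, where the smoothing width is proportional to
that distance, but we apply it to a majorant of the kernel. The reduction to single
summands has two close relatives. \citet{CSZ} reduce the weight $|X_i|Y_i^2$ to cubes
of single summands, while keeping $Y_i$ in the endpoints of the interval.
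\citet{Janisch} reduces both weights and widths to functions of a pair, by a different
argument, in order to condition on that pair.

As to notation, $Z$ is a standard normal variable with distribution function $\Phi$, and
$\dk(T)=\sup_z|\p(T\le z)-\Phi(z)|$. We write $\|X\|_p=(\E|X|^p)^{1/p}$ and
$x_+=\max(x,0)$. Sums without a stated range run over $[n]$.

Section~\ref{sec:main} states the results and Section~\ref{sec:app} applies them to
dependency graphs. Section~\ref{sec:lem} contains two lemmas, and
Section~\ref{sec:proofs} proves the theorems.

\section{Main results}\label{sec:main}

Assume throughout that $\E X_i=0$, that $\E X_i^4<\infty$, and that $S=\sum_iX_i$ has
variance $\sigma^2>0$. Let
\[
\PP=\{(i,j):j\in A_i\},\qquad N_j=\{i:j\in A_i\},\qquad
\kappa=\max\Big\{\max_j|N_j|,\ \max_{(i,j)\in\PP}|A_{ij}|\Big\}.
\]
Since $A_i\subset A_{ij}$, we also have $|A_i|\le\kappa$. The error terms are
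\[
\beta=\frac{\kappa^2}{\sigma^3}\sum_i\E|X_i|^3,\qquad
\gamma=\frac{\kappa^{3/2}}{\sigma^2}\Big(\sum_i\E X_i^4\Big)^{1/2}.
\]

\subsection{A Berry--Esseen bound for standardized sums}

\begin{theo}\label{thm:1}
If \textup{(LD1)} and \textup{(LD2)} hold, then $W_1=S/\sigma$ satisfies
\[
\dk(W_1)\le 9(\beta+\gamma).
\]
\end{theo}

\begin{remark}
Theorem~2.1 of \citet{CSZ} bounds $\dk(W_1)$ by an absolute constant times
\begin{equation}\label{eq:csz}
\frac{\kappa^2}{\sigma^3}\sum_i\|X_i\|_4^3
+\frac{\kappa^{1/2}(\kappa+\tau^{1/2})}{\sigma^2}\Big(\sum_i\|X_i\|_4^4\Big)^{1/2},
\end{equation}
where $\tau=\max_k|\{(i,j)\in\PP:k\in A_{ij}\}|$. This quantity is at least
$\beta+\gamma$, so their theorem follows from Theorem~\ref{thm:1}. Their auxiliary
bound for neighborhoods of unequal size is recovered in Remark~\ref{rem:unequal}.
\end{remark}

\subsection{A Berry--Esseen bound for self-normalized sums}

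With $Y_i=\sum_{j\in A_i}X_j$, $\bar X=S/n$ and $\bar Y=\sum_iY_i/n$, put
\[
V=\Big(\sum_i(X_iY_i-\bar X\bar Y)\Big)_+^{1/2},\qquad W_2=S/V.
\]
On the event $\{V=0\}$ the value of $W_2$ may be chosen arbitrarily.

\begin{theo}\label{thm:2}
If \textup{(LD1)} and \textup{(LD2)} hold, then
\[
\dk(W_2)\le 44(\beta+\gamma).
\]
\end{theo}

\begin{remark}
Theorem~2.2 of \citet{CSZ} bounds $\dk(W_2)$ by $C\lambda$ times \eqref{eq:csz}, where
$\lambda=\kappa\sum_i\E X_i^2/\sigma^2$. Lemma~\ref{lem:var} shows that $\lambda\ge1$,
so their theorem follows from Theorem~\ref{thm:2}.
\end{remark}

\section{Application to graph dependency}\label{sec:app}

A graph on $[n]$ is a dependency graph for $(X_i)$ if $(X_i)_{i\in I}$ and
$(X_j)_{j\in J}$ are independent whenever $I$ and $J$ are disjoint and joined by no edge.
Let $A_i$ consist of $i$ and its neighbors, and let $A_{ij}=A_i\cup A_j$. Then (LD1) and
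(LD2) hold with $\kappa\le2(d+1)$, where $d$ is the maximal degree.
Theorems~\ref{thm:1} and~\ref{thm:2} thus give the following.

\begin{theo}
For a dependency graph of maximal degree $d$ and for $k=1,2$,
\[
\dk(W_k)\le176\Big\{\frac{(d+1)^2}{\sigma^3}\sum_i\E|X_i|^3
+\frac{(d+1)^{3/2}}{\sigma^2}\Big(\sum_i\E X_i^4\Big)^{1/2}\Big\}.
\]
\end{theo}

\begin{remark}\label{rem:graph}
For $W_2$ this removes the factor $d\sum_i\E X_i^2/\sigma^2$ from
\citet[Theorem~3.1]{CSZ}. For $W_1$, \citet{Janisch} shows that the second term can be
dropped if the constant is increased.

Dependency graphs are a genuinely special case. Take a uniform random sign $\varepsilon$
and, given $\varepsilon$, take $m$ independent triples of signs, each uniform among the
triples with product $\varepsilon$. Any two members of a triple are jointly independent
of all the other triples, so (LD1) and (LD2) hold with $\kappa=3$. But no two triples are
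independent, so every dependency graph has $d\ge(m-1)/3$.
\end{remark}

\section{Preliminary lemmas}\label{sec:lem}

Both theorems are invariant under scaling, so from now on $\sigma=1$. Put
\[
Q=\sum_iX_iY_i=\sum_{(i,j)\in\PP}X_iX_j .
\]
By (LD1), $X_i$ is independent of $S-Y_i$. Hence $\E Q=\E S^2=1$.

\subsection{Variance bounds}

The first lemma is a standard covariance count.

\begin{lem}\label{lem:var}
For any measurable $g$ such that each $g(X_j)$ is square integrable,
\begin{equation}\label{eq:var}
\Var\sum_jg(X_j)\le\kappa\sum_j\E g(X_j)^2 .
\end{equation}
In particular $\lambda\ge1$. The same bound holds if $g$ depends on $j$. Moreover,
$\Var Q\le2\gamma^2$.
\end{lem}

\begin{proof}
Suppose that each member of a finite family $(U_a)$ is correlated with at most $D$
members, itself included. Being correlated is a symmetric relation, so summing
$\Cov(U_a,U_b)\le(\E U_a^2+\E U_b^2)/2$ over correlated pairs gives
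$\Var\sum_aU_a\le D\sum_a\E U_a^2$. By (LD1) this yields \eqref{eq:var}.

By (LD2), the terms $X_iX_j$ and $X_kX_l$ of $Q$ are uncorrelated unless $k\in A_{ij}$ or
$l\in A_{ij}$. For given $(i,j)$ this leaves at most $2\kappa^2$ pairs $(k,l)\in\PP$. Hence
\[
\Var Q\le2\kappa^2\sum_{(i,j)\in\PP}\E X_i^2X_j^2
\le\kappa^2\sum_{(i,j)\in\PP}(\E X_i^4+\E X_j^4)\le2\gamma^2 .\qedhere
\]
\end{proof}

\subsection{A bound for the Stein remainder}

The next lemma takes the place of the concentration inequalities. The process $\omega$
in it may depend on $X_1,\dots,X_n$ in any way.

\begin{lem}\label{lem:key}
Let $(\omega(u))_{u\ge0}$ be a continuous nondecreasing process with values in $[0,2]$.
Suppose that $\E\omega(u)\le Lu$ for all $u$, where $L\ge2$. Then
\[
\E\sum_i|X_i|\int_0^{|Y_i|}\omega(u)\,du\le L\beta+2\sqrt L\,\gamma .
\]
\end{lem}

\begin{proof}
The function $\Psi(y)=\int_0^y\omega(u)\,du$ is convex and nondecreasing, with
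$\Psi(0)=0$. Since $|A_i|\le\kappa$, Jensen's inequality gives
$\Psi(|Y_i|)\le\kappa^{-1}\sum_{j\in A_i}\Psi(\kappa|X_j|)$. For $x,y\ge0$ we have
$x\Psi(\kappa y)\le x\Psi(\kappa x)+y\Psi(\kappa y)$, as one sees by considering the larger
of $x$ and $y$. Each index occurs at most $\kappa$ times in each coordinate of $\PP$, so
$\sum_i|X_i|\Psi(|Y_i|)\le2\sum_j|X_j|\Psi(\kappa|X_j|)$. In terms of the kernel
\[
K(u)=\sum_j|X_j|\ind(\kappa|X_j|>u),
\]
this reads
\begin{equation}\label{eq:major}
\sum_i|X_i|\Psi(|Y_i|)\le2\int_0^\infty\omega(u)K(u)\,du .
\end{equation}
By \eqref{eq:var}, $\Var K(u)\le\kappa\sum_j\E\{X_j^2\ind(\kappa|X_j|>u)\}$. Integrating in
$u$, we find
\begin{equation}\label{eq:int}
\int_0^\infty u\,\E K(u)\,du\le\frac\beta2,\qquad
\int_0^\infty u\Var K(u)\,du\le\frac{\gamma^2}2 .
\end{equation}
For $u>1$ we have $\omega(u)\le Lu$. For $u\le1$ we write
$\E\{\omega K\}=\E\omega\,\E K+\Cov(\omega,K)$ and use $\Var\omega(u)\le2\E\omega(u)\le2Lu$.
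In both cases,
\[
\E\{\omega(u)K(u)\}\le Lu\,\E K(u)+\ind(u\le1)\sqrt{2Lu\Var K(u)} .
\]
By \eqref{eq:int} and the Cauchy--Schwarz inequality on $[0,1]$, the integral of the right
side is at most $L\beta/2+\sqrt L\,\gamma$. Now apply \eqref{eq:major}.
\end{proof}

\section{Proofs of main results}\label{sec:proofs}

\subsection{Proof of Theorem \ref{thm:1}}

To run Stein's method only once, we allow a random normalizing factor $R$. For
Theorem~\ref{thm:1} the reader may take $R=c=1$ throughout.

\begin{prop}\label{prop}
Let $R$ be any random variable with $0\le R\le c$, where $c\ge1$ is a constant. Then
\[
0.8\,\dk(RS)\le7c^4\beta+5.3c^3\gamma+\E|1-R^2Q|+\rho,
\]
where
\[
\rho=\sup_f\Big|\sum_i\E\big\{X_iRf\big(R(S-Y_i)\big)\big\}\Big|
\]
and the supremum is over $f\in C^1(\R)$ with $|f|\le1$ and $|f'|\le1$.
\end{prop}

\begin{proof}
Put $T=RS$ and $\delta=\dk(T)$, and assume $\delta>0$. For $z\in\R$, let $h=h_z$ equal $1$
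on $(-\infty,z]$, equal $0$ on $[z+\delta,\infty)$, and be linear in between. Then
$\p(T\le z)\le\E h(T)\le\p(T\le z+\delta)$. Since $\Phi'\le0.4$, the number $\E h(Z)$ is
within $0.2\delta$ of both $\Phi(z)$ and $\Phi(z+\delta)$. Hence
\begin{equation}\label{eq:smooth}
0.8\,\delta\le\sup_z|\E h_z(T)-\E h_z(Z)| .
\end{equation}
Let $f$ be the bounded solution of the Stein equation
\begin{equation}\label{eq:stein}
f'(w)-wf(w)=h(w)-\E h(Z).
\end{equation}
It is continuously differentiable, with $|f|\le1$ and $|f'|\le1$; see \citet[p.~2010]{CS}
or \citet[Section~2.2]{CGS}. Insert $f(T)=f(T-RY_i)+R\int_0^{Y_i}f'(T-Ru)\,du$ into
$Tf(T)=\sum_iX_iRf(T)$. This gives
\begin{equation}\label{eq:identity}
\begin{aligned}
f'(T)-Tf(T)&=(1-R^2Q)f'(T)-\sum_iX_iRf(T-RY_i)\\
&\quad+R^2\sum_iX_i\int_0^{Y_i}\{f'(T)-f'(T-Ru)\}\,du .
\end{aligned}
\end{equation}
The expectations of the first two terms on the right are at most $\E|1-R^2Q|$ and $\rho$
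in absolute value. The absolute value of the third is at most
$c^2\sum_i|X_i|\int_0^{|Y_i|}\omega(u)\,du$, where
\[
\omega(u)=\max_{|v|\le cu}|f'(T)-f'(T-v)|\in[0,2].
\]
By \eqref{eq:stein} and the bounds on $f$ and $f'$,
\[
\omega(u)\le(1+|T|)\,cu+\frac1\delta\int_{-cu}^{cu}\ind(z<T-v\le z+\delta)\,dv .
\]
By the definition of $\delta$, the event in the integrand has probability at most
$0.4\delta+2\delta$. Also $\E|T|\le c$. Thus $\E\omega(u)\le(1+c+4.8)cu\le7c^2u$.
Lemma~\ref{lem:key} with $L=7c^2$ bounds the contribution of the third term by
$7c^4\beta+2\sqrt7c^3\gamma$. Since $2\sqrt7<5.3$, the claim follows from
\eqref{eq:smooth}--\eqref{eq:identity}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:1}]
Take $R=c=1$. Then $\rho=0$ by (LD1), and $\E|1-Q|\le\sqrt2\gamma$ by
Lemma~\ref{lem:var}. Hence $0.8\,\dk(S)\le7\beta+7\gamma$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:2}}

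We may assume that $\gamma\le1/4$. Let
\[
r(q)=\max(q,1/2)^{-1/2},\qquad R=r(Q),\qquad T=RS .
\]
The function $r$ is bounded by $\sqrt2$ and is $\sqrt2$-Lipschitz. We apply
Proposition~\ref{prop} with $c=\sqrt2$, and then compare $W_2$ with $T$.

\medskip\noindent
{\it (i) Bound for $\rho$.} As in \citet[Lemma~4.3]{CSZ}, we delete $A_i$ from the truncated
normalizer. Let $S_i=S-Y_i$, and let $Q_i$ be the sum of $X_kX_l$ over the pairs
$(k,l)\in\PP$ with $k,l\notin A_i$. By (LD1), $\E\{X_ir(Q_i)f(r(Q_i)S_i)\}=0$. Moreover,
\[
|Q-Q_i|\le\Delta_i:=\sum_{k\in A_i}\sum_{l\in A_k}|X_kX_l|
+\sum_{k\in A_i}\sum_{l\in N_k}|X_kX_l| .
\]
On $[0,\sqrt2]$ the map $t\mapsto tf(tS_i)$ has Lipschitz constant at most
$1+\sqrt2|S_i|$. Therefore
\begin{equation}\label{eq:rho}
\rho\le\E\sum_i|X_i|\Delta_i\big(\sqrt2+2|S|+2|Y_i|\big).
\end{equation}
Expand $\sum_i|X_i|\Delta_i$ into two sums over triples $(i,k,l)$. In either sum, once any
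one index is fixed, the others can be chosen successively in at most $\kappa$ ways each.
This remains true when a fourth index $j\in A_i$ is added. The arithmetic--geometric mean
inequality thus gives
\begin{equation}\label{eq:amgm}
\sum_i|X_i|\Delta_i\le2\kappa^2\sum_j|X_j|^3,\qquad
\sum_i|X_iY_i|\Delta_i\le2\kappa^3\sum_jX_j^4 .
\end{equation}
Since $X_j$ is independent of $S_j$ and $\E|S_j|\le1+\E|Y_j|$, H\"older's inequality gives
\[
\E|SX_j^3|\le(1+\E|Y_j|)\E|X_j|^3+\E|Y_jX_j^3|
\le\E|X_j|^3+2\sum_{k\in A_j}\|X_j\|_4^3\|X_k\|_4 .
\]
Using $a^3b\le(3a^4+b^4)/4$, we get $\kappa^2\sum_j\E|SX_j^3|\le\beta+2\gamma^2$. Together
with \eqref{eq:rho} and \eqref{eq:amgm}, this shows that
\[
\rho\le2\sqrt2\beta+4(\beta+2\gamma^2)+4\gamma^2\le7\beta+12\gamma^2 .
\]

\medskip\noindent
{\it (ii) Bound for $\dk(T)$.} We have $|1-R^2Q|=(1-2Q)_+\le(1-Q)^2$, so
$\E|1-R^2Q|\le2\gamma^2$ by Lemma~\ref{lem:var}. Proposition~\ref{prop} now yields
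$0.8\,\dk(T)\le35\beta+15\gamma+14\gamma^2$. As $\gamma\le1/4$,
\begin{equation}\label{eq:T}
\dk(T)\le44\beta+24\gamma .
\end{equation}

\medskip\noindent
{\it (iii) Comparison of $W_2$ with $T$.} Note that $V^2=(Q-S\bar Y)_+$ and
$\bar Y=n^{-1}\sum_j|N_j|X_j$. Using Lemma~\ref{lem:var}, then $\lambda\ge1$, and then the
Cauchy--Schwarz inequality, we obtain
\[
\E|S\bar Y|\le\|\bar Y\|_2\le\frac\kappa n\lambda^{1/2}\le\frac\kappa n\lambda^2
=\frac{\kappa^3}n\Big(\sum_j\E X_j^2\Big)^2\le\gamma^2 .
\]
Let $G=\{Q\ge1/2,\ |S\bar Y|\le\gamma\}$. The inequalities of Chebyshev and Markov give
$\p(G^c)\le8\gamma^2+\gamma\le3\gamma$. On $G$ we have $W_2=T/\theta$, where
$\theta=V/\sqrt Q$ satisfies $|\theta-1|\le|\theta^2-1|\le2\gamma\le1/2$. Hence, for every $z$,
\[
\p(T\le z-2\gamma|z|)-3\gamma\le\p(W_2\le z)\le\p(T\le z+2\gamma|z|)+3\gamma .
\]
Finally, $|\Phi(z\pm2\gamma|z|)-\Phi(z)|\le2\gamma|z|\Phi'(z/2)\le\gamma$, because
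$|x|\Phi'(x)\le1/4$. So $\dk(W_2)\le\dk(T)+4\gamma$, and \eqref{eq:T} completes the proof.
\qed

\begin{remark}\label{rem:unequal}
Using weights in Jensen's inequality gives a version of Theorem~\ref{thm:1} that does not
involve $\kappa$. Keep $\sigma=1$, put $a_i=\|X_i\|_4$ and $b_i=\sum_{j\in A_i}a_j$, and let
\[
\beta_*=\sum_ia_ib_i^2,\qquad
\gamma_*^2=\sum_{(i,j)\in\PP}\ \sum_{k\in A_{ij}}\ \sum_{l\in A_k\cup N_k}a_ia_ja_ka_l .
\]
Then $\dk(W_1)\le9(\beta_*+\gamma_*)$. This contains Theorem~5.1 of \citet{CSZ}, whose bound
is $C(\beta_1+\beta_2+\beta_3)$ in their notation: $\gamma_*^2$ is the first term of their
$\beta_2^2$, and $\beta_*\le\sum_{(i,j)\in\PP}|A_i|(a_i^3+a_j^3)=\beta_1$.

The proof of Theorem~\ref{thm:1} used $\beta$ and $\gamma$ only through
$\Var Q\le2\gamma^2$, \eqref{eq:major} and \eqref{eq:int}, so it suffices to check these
for $\beta_*$ and $\gamma_*$. The first holds because
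$\Cov(X_iX_j,X_kX_l)\le a_ia_ja_ka_l$, and this covariance vanishes unless $k$ or $l$ lies in
$A_{ij}$. For the other two, discard the indices with $a_i=0$. Then $i\in A_i$, so $b_i>0$.
Put $\xi_i=|X_i|/a_i$ and
\[
K(u)=\sum_{(i,j)\in\PP}\frac{a_ia_j}{2b_i}
\big\{\xi_i\ind(b_i\xi_i>u)+\xi_j\ind(b_i\xi_j>u)\big\}.
\]
Jensen's inequality gives $\Psi(|Y_i|)\le\sum_{j\in A_i}(a_j/b_i)\Psi(b_i\xi_j)$, and
\eqref{eq:major} follows as before. The first bound in \eqref{eq:int} holds because
$\E\xi_j^3\le1$. For the second, take the term of $K$ indexed by $(i,j)$ and $p\in\{i,j\}$,
and the term indexed by $(k,l)$ and $q\in\{k,l\}$. They are independent unless $q\in A_{ij}$.
In any case their covariance, integrated against $u\,du$, is at most
\[
\frac{a_ia_ja_ka_l}{8b_ib_k}\,\E\big\{\xi_p\xi_q\min(b_i\xi_p,b_k\xi_q)^2\big\}
\le\frac{a_ia_ja_ka_l}8\,\E\{\xi_p^2\xi_q^2\}\le\frac{a_ia_ja_ka_l}8 .
\]
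Each of the four choices of $p$ and $q$ therefore contributes at most $\gamma_*^2/8$ in
total, as required.
\end{remark}

\end{document}
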